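# Sensing of Low-Frequency Electric Fields Beyond the Ramsey Limit Using Critically Coupled Rydberg EIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg electromagnetically induced transparency (EIT) is a promising way to measure DC and power-frequency electric fields. Existing estimates of its precision rely on photon shot noise, and ladder EIT is usually thought to fall short of the Ramsey standard quantum limit (SQL). We derive the Fisher information (FI) of cavity EIT with homodyne readout in closed form, for a large ensemble at arbitrary probe power, including atomic quantum noise. Critical coupling removes the probe shot noise from the low-frequency record. For $N$ atoms with a narrow Rydberg linewidth $\gamma$, the FI for the Stark shift in a time $T$ then lies between $\frac{16}{27}NT/\gamma$ and $\frac{32}{45}NT/\gamma$, or 1.61 to 1.93 times the SQL. No linear optical network, probe squeezing or linear feedback does better at the same resonant drive. At Rydberg fraction $p<1/2$, the readout collects at least $(1-p)^2$ of the FI available to any quantum protocol with the same Rydberg population. With the atomic parameters and bias of a recent low-frequency proposal, the predicted sensitivity is $8\times10^{-7}$ V/m/$\sqrt{\rm Hz}$, and the FI rate is about 85 times that of its cavity design.

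## I. Introduction

Monitoring high-voltage equipment calls for stable, traceable measurements of electric fields between DC and a few kilohertz. Rydberg atoms are attractive for this purpose because atomic constants fix their response. First developed for microwaves [1], [2], Rydberg sensors now operate at low frequencies [3]. An atomic-beam device has reached 0.14 mV/m/$\sqrt{\rm Hz}$ above 500 Hz [4].

On the theoretical side, Zhou, Xie and Wang [5] applied the FI analysis of [6] to a DC-biased EIT sensor. They obtained a Cramér–Rao lower bound (CRLB) of $10^{-4}$ V/m/$\sqrt{\rm Hz}$, and a 782-fold FI gain from a Fabry–Pérot cavity. Their model assumes a weak probe and Poissonian counts, so it does not determine how far this gain can be pushed.

Meyer *et al.* [7] optimized single-pass EIT at arbitrary power, also with shot noise only. They found that the ladder scheme stays 3.5 dB short of Ramsey spectroscopy with uncorrelated atoms [8], for which

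$$F_{\rm SQL}=\frac{NT}{e\gamma}\approx0.368\,\frac{NT}{\gamma}.\tag{1}$$

Their conclusion is still used as a limit on ladder EIT [9]. A cold-atom microwave experiment has come within a factor of 2.6 of its SQL [10].

Critical coupling is known to be optimal for shot-noise-limited cavity magnetometers [11] and for frequency estimation with a linear lossy mode [12]. The closest treatment with saturation and atomic noise is that of Barberena *et al.* [13], who studied homodyne frequency estimation with two-level atoms in a cavity.

In this paper we solve the corresponding problem for the saturated three-level ladder. Optical pumping into the dark state keeps the atoms nearly pure, which allows the ladder to exceed both (1) and the two-level optimum. Section II gives the model. Section III derives the FI and two upper bounds. Section IV treats DC and AC fields, and Section V compares the result with other readouts. All numerical values are evaluations of closed-form expressions.

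## II. Three-Level Cavity EIT Model and Sensing Principle

### A. Cascade Model

Consider $N$ atoms with levels $|g\rangle,|e\rangle,|r\rangle$, and write $\sigma_{ij}=|i\rangle\langle j|$. As in [5], the atoms are at rest and do not interact. The probe is a resonant ring-cavity mode $a$, coupled equally to all atoms. The coupling field is classical. With $\hbar=1$,

$$H=\sum_{\rm atoms}\Big[\theta\sigma_{rr}+ig_0(a\sigma_{eg}-a^\dagger\sigma_{ge})+\tfrac{i}{2}\Omega_c(\sigma_{re}-\sigma_{er})\Big].\tag{2}$$

Each atom has the jump operators $\sqrt{\gamma_e}\,\sigma_{ge}$, $\sqrt{\Gamma}\,\sigma_{gr}$ and $\sqrt{\gamma_\phi}\,\sigma_{rr}$. We define

$$\gamma=\Gamma+\gamma_\phi,\qquad G=\gamma_e+\gamma,$$

so that $\gamma$ is the rate called $\gamma_r$ in [5]. The cavity loses energy at rate $\kappa$ through its coupler and at rate $\kappa_0$ elsewhere. It is driven by coherent light, and the phase quadrature of the reflected light is measured with efficiency $\eta$.

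We linearize the Stark effect with a bias field $E_0$, following [5], and tune the lasers to the biased resonance. For polarizability $\alpha$, a signal field $E$ produces

$$\theta=-\alpha E_0E-\tfrac12\alpha E^2\simeq-\alpha E_0E.\tag{3}$$

### B. Steady State at Arbitrary Probe Power

At $\theta=0$ the probe Rabi frequency $\Omega_p=2g_0\langle a\rangle$ and the atomic density matrix are real. Write

$$p=\rho_{rr},\quad q=\rho_{ee},\quad u=\rho_{ge},\quad v=\rho_{er},\quad w=\rho_{gr},\quad n=1-p-2q.$$

The stationary Bloch equations are

$$\begin{gathered}\Omega_pu=\gamma_eq+\Gamma p\equiv A,\qquad \Omega_cv=\Gamma p,\qquad \gamma_eu=\Omega_pn-\Omega_cw,\\ Gv=\Omega_pw-\Omega_c(p-q),\qquad \gamma w=\Omega_cu-\Omega_pv,\end{gathered}\tag{4}$$

where $A$ is the probe absorption rate per atom. Define

$$x=\frac{\Omega_p^2}{\Omega_c^2},\qquad m=x+\frac{\gamma G}{\Omega_c^2},\qquad k=\frac{\gamma_\phi+\Gamma m}{G}.$$

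The first, second and fourth equations express $u,v,w$ through $p$ and $q$. The fifth then gives $q=kp$, and the third gives

$$p=\frac{\Omega_p^2}{Z},\qquad Z=\Omega_p^2+\Omega_c^2+\Gamma(\gamma_e+G)+k(\gamma_e^2+2\Omega_p^2-\Omega_c^2).\tag{5}$$

The atoms add a cavity loss rate $\kappa_a=4Ng_0^2A/\Omega_p^2$. With $\kappa_t=\kappa+\kappa_0+\kappa_a$, they absorb a fraction $4\kappa\kappa_a/\kappa_t^2$ of the incident photons. We define the readout efficiency

$$\zeta=\frac{4\eta\kappa\kappa_a}{\kappa_t^2}\le1.\tag{6}$$

Equality holds for $\eta=1$, $\kappa_0=0$ and $\kappa=\kappa_a$, which we call ideal critical coupling.

## III. FI and CRLB for Cavity EIT Sensing

### A. FI Including Atomic Noise

We use the standard linearized Heisenberg–Langevin theory [13], [14]. This is the leading order in $1/N$ at fixed $Ng_0^2$ and $\Omega_p$, for shifts $\theta=O(N^{-1/2})$. The time $T$ is long compared with all relaxation times. Stability of the operating points used below is proved in the Appendix.

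Define $P=i(a^\dagger-a)$ and the collective operators

$$Y_1=\sum i(\sigma_{eg}-\sigma_{ge}),\quad Y_2=\sum i(\sigma_{re}-\sigma_{er}),\quad Y_3=\sum i(\sigma_{rg}-\sigma_{gr}).$$

Because the steady state is real, these phase variables decouple from the populations and amplitude quadratures:

$$\begin{aligned}\dot P&=-\tfrac12(\kappa+\kappa_0)P-g_0Y_1+\sqrt\kappa\,P_{\rm in}+\sqrt{\kappa_0}\,P_0,\\ \dot Y_1&=-\tfrac12(\gamma_eY_1+\Omega_cY_3)+Ng_0nP+f_1,\\ \dot Y_2&=-\tfrac12(GY_2-\Omega_pY_3)-N(g_0wP+2v\theta)+f_2,\\ \dot Y_3&=-\tfrac12(\gamma Y_3-\Omega_cY_1+\Omega_pY_2)-N(g_0vP+2w\theta)+f_3.\end{aligned}\tag{7}$$

Here $P_{\rm in}$ and $P_0$ are independent unit white noises. The atomic Langevin forces $f_j$ are independent of both.

Choose the combination

$$Y=y_1Y_1+y_2Y_2+Y_3,\qquad y_1=-m\Omega_c/G,\qquad y_2=-\Omega_p/G,$$

so that $Y_2$ and $Y_3$ cancel from $\dot Y$. Set

$$\lambda=\Omega_c(1+\gamma_em/G),\qquad s=2(w+y_2v),\qquad B=\lambda^2A/\Omega_p^2.\tag{8}$$

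The third and fifth equations of (4) give $y_1n-y_2w-v=-\lambda A/\Omega_p^2$. Therefore

$$\dot Y=\frac\lambda2Y_1-\frac{Ng_0\lambda A}{\Omega_p^2}P-Ns\theta+f,\tag{9}$$

where $f=y_1f_1+y_2f_2+f_3$.

The Einstein relation [14] fixes the noise strength:

$$\langle f(t)f(t')\rangle=ND\,\delta(t-t'),\qquad D=\big\langle\mathcal L^\dagger(Y^2)-\{Y,\mathcal L^\dagger Y\}\big\rangle.$$

In $D$, all operators refer to one atom, and $\mathcal L$ is its Lindblad generator at the mean field. The first term vanishes in the steady state. For the second we use $\mathcal L^\dagger Y=\lambda Y_1/2$ together with

$$\langle\{Y_1,Y_1\}\rangle=2(1-p),\qquad\langle\{Y_2,Y_1\}\rangle=-2w,\qquad\langle\{Y_3,Y_1\}\rangle=2v.$$

Substituting (4) and then (5) yields

$$\begin{aligned}D&=\lambda\,[-y_1(1-p)+y_2w-v]\\&=\frac{\lambda\Omega_c}{G}\Big[m(1-p)-p(1-k)-\frac{2G\Gamma p}{\Omega_c^2}\Big]\\&=\frac{\lambda\Omega_c}{GZ}\Big\{\gamma G+\Gamma\big[m(\gamma_e+G)-2Gx\big]+k\big[m(\gamma_e^2+2\Omega_p^2)-\gamma G\big]\Big\}.\end{aligned}\tag{10}$$

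Now average the equations over the time $T$. Time derivatives contribute $O(T^{-1})$, which is negligible beside noise of order $T^{-1/2}$. Equation (9) becomes

$$Y_1=\frac{2Ng_0A}{\Omega_p^2}P+\frac2\lambda(Ns\theta-f).\tag{11}$$

Inserting this into the first line of (7), and using $P_{\rm out}=\sqrt\kappa P-P_{\rm in}$, gives

$$\kappa_tP_{\rm out}=(\kappa-\kappa_0-\kappa_a)P_{\rm in}+2\sqrt{\kappa\kappa_0}\,P_0-\frac{4g_0\sqrt\kappa}{\lambda}(Ns\theta-f).\tag{12}$$

The two vacuum terms have total strength $\kappa_t^2-4\kappa\kappa_a$. After detection loss, the low-frequency photocurrent is thus

$$J=-\sqrt{\frac{\zeta}{NB}}\,(Ns\theta-f)+\sqrt{1-\zeta}\;\xi,$$

with $\xi$ a unit white noise. The record is Gaussian, and $\theta$ enters only its mean. Its FI is $T$ times the squared slope divided by the noise density:

$$\boxed{F(\theta)=\frac{NT\,s^2}{D+(\zeta^{-1}-1)B}}\tag{13}$$

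The rescaled time average of $J$ is unbiased and has variance $1/F$, so it attains the CRLB.

The cavity enters (13) only through $\zeta$. At ideal critical coupling the probe vacuum noise cancels, and only atomic noise remains. Raising the finesse beyond that point lowers the FI.

### B. Operating Point Beyond the SQL

Let $\gamma\to0$ with $\Gamma/\gamma$, $\gamma_e$ and both Rabi frequencies fixed. Then

$$m\to x,\qquad Z\to\Omega_c^2(1+x),\qquad\lambda\to\Omega_c(1+x).$$

Up to relative corrections $O(\gamma)$, Eqs. (5), (8) and (10) give

$$\begin{gathered}p=\frac{x}{1+x},\qquad s^2=\frac{4x}{(1+x)^2},\qquad A=p\,(\gamma+\Gamma x),\\ B=(1+x)(\gamma+\Gamma x),\qquad D=\gamma+x(\gamma_\phi+\Gamma x)\Big(1+\frac{2\Omega_p^2}{\gamma_e^2}\Big).\end{gathered}\tag{14}$$

We then let $\Omega_p/\gamma_e\to0$ at fixed $x$, and call the result the *dark-state limit*. It describes the regime $\gamma\ll\Omega_c^2/\gamma_e\ll\gamma_e$. At $\zeta=1$,

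$$F=\frac{4NT\,x}{(1+x)^2\,(\gamma+\gamma_\phi x+\Gamma x^2)}.\tag{15}$$

The optimum is $x=1/2$ for pure dephasing and $x\approx0.47$ for pure decay. We therefore take $\Omega_c=\sqrt2\,\Omega_p$, the ratio also found for thin samples in [7], and obtain

$$\boxed{F=\frac{32\,NT}{9\,(5\Gamma+6\gamma_\phi)}}\qquad\text{so that}\qquad\frac{16e}{27}\le\frac{F}{F_{\rm SQL}}\le\frac{32e}{45}.\tag{16}$$

Continuous ladder EIT with coherent light thus exceeds the Ramsey SQL by a factor of 1.61 to 1.93, for every mixture of decay and dephasing.

The advantage tolerates substantial loss. At $x=1/2$ the denominator of (13) is $\frac{3}{2\zeta}(\gamma+\Gamma/2)-\Gamma$, which is at most $19\gamma/8$ when $\zeta\ge2/3$. In that case $F\ge\frac{64}{171}NT/\gamma>F_{\rm SQL}$.

### C. Optimality Among Linear Probe Readouts

Divide the atoms into groups of $N_j$, each driven resonantly with its own Rabi frequencies. Let the probe pass through any stable linear optical network, with squeezed inputs and linear feedback allowed, and let any output quadratures be measured. This class includes single-pass cells, multipass cells and standing-wave cavities.

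Each group acts on the light through two quadratures of its collective dipole. By (11), the phase quadrature contains $\theta$ only in the combination $N_js_j\theta-f^{(j)}$. The amplitude quadrature contains no signal at first order.

The Langevin force of the amplitude quadrature has zero symmetrized correlation with $f^{(j)}$. Indeed, $\mathcal L^\dagger$ and $\rho$ are real, so the Einstein relation for a real operator and a purely imaginary operator has no real part.

Any linear estimator therefore equals $\sum_jc_j(N_js_j\theta-\bar f^{(j)})$ plus uncorrelated noise, where the bar denotes the time average. Unbiasedness requires $\sum_jc_jN_js_j=1$, and the variance is at least $\sum_jc_j^2N_jD_j/T$. Linear estimators attain the CRLB for a Gaussian mean, so the Cauchy–Schwarz inequality gives

$$F\le T\sum_jN_j\frac{s_j^2}{D_j}\le NT\max_j\frac{s_j^2}{D_j}.\tag{17}$$

Uniform illumination at ideal critical coupling attains this bound.

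### D. Comparison With Arbitrary Quantum Protocols

Now allow entangled states, ancillas, pulses and adaptive measurements, with the light scattered by Rydberg decay and the dephasing environment left unobserved. Let $N_r$ be the time-averaged number of Rydberg atoms.

The purification method of [15], [16] bounds the FI as follows. During a step $dt$, the terms involving $\theta$, $\Gamma$ and $\gamma_\phi$ act on each atom through the Kraus operators

$$K_0=1-(i\theta+\gamma/2)\sigma_{rr}dt,\quad K_1=e^{i\theta/\gamma}\sqrt{\Gamma dt}\,\sigma_{gr},\quad K_2=e^{i\theta/\gamma}\sqrt{\gamma_\phi dt}\,\sigma_{rr}.$$

The phase factors do not change the channel. They ensure that

$$\sum_j K_j^\dagger\partial_\theta K_j=O(dt^2),\qquad\sum_j\partial_\theta K_j^\dagger\,\partial_\theta K_j=\sigma_{rr}\,dt/\gamma+O(dt^2).$$

By the first identity, different steps and atoms contribute orthogonal vectors to the derivative of the purified state $\Psi$ as $dt\to0$. Summing their squared norms with the second identity gives

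$$F\le4\|\partial_\theta\Psi\|^2=4N_rT/\gamma.\tag{18}$$

For $x<1$ we have $\gamma+\gamma_\phi x+\Gamma x^2\le\gamma(1+x)$. Since $N_r=Np$, our result (15) satisfies

$$F\ge(1-p)^2\,\frac{4N_rT}{\gamma}.\tag{19}$$

When the permissible Rydberg density is the constraint, the scheme is therefore nearly optimal among all protocols. At $p=0.05$ it collects more than 90% of the bound. The limit $p\to0$ agrees with the linear-mode result of [12].

At fixed total atom number a gap remains. For pure dephasing, every protocol obeys $F\le NT/\gamma$ [15], and (16) reaches $16/27$ of this. For pure decay, (16) reaches $8/45$ of the bound $4NT/\gamma$ implied by (18). Pulsed protocols with prepared entanglement can in principle do better at fixed $N$.

## IV. Critically Coupled Scheme for Electric-Field Measurement

### A. DC-Field Measurement

Equations (3) and (13) give the field sensitivity

$$\delta E\sqrt T=\frac{1}{\alpha E_0\,s}\sqrt{\frac{D+(\zeta^{-1}-1)B}{N}}.\tag{20}$$

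Reversing the bias changes the sign of the signal without moving the resonance. The bias-reversal method of [5] can therefore remove static offsets at no cost in FI.

For a finite-parameter example we take the Rb $35S_{1/2}$ values of [5]:

$$\gamma_e/2\pi=6.066\ {\rm MHz},\quad\gamma/2\pi=4\ {\rm kHz},\quad\alpha/2\pi=432\ {\rm Hz/(V/m)^2},\quad E_0=1\ {\rm V/m}.$$

We set $\gamma_\phi=0$, $\Omega_p/2\pi=1$ MHz and $\Omega_c=\sqrt2\,\Omega_p$. The unexpanded formulas (5), (8) and (10) give

$$p=0.3267,\quad A=0.494\,\gamma,\quad s^2=0.8735,\quad D=1.284\,\gamma,\quad B=2.258\,\gamma.$$

Thus $F=0.680\,NT/\gamma=1.85\,F_{\rm SQL}$ at $\zeta=1$, and $F=0.569\,NT/\gamma$ at $\zeta=0.9$.

The atom number is not stated in [5], so we infer it. The optimal detuning reported there, 2.184 MHz, corresponds to a resonant optical depth of 70. The photon flux $\Phi=4.7\times10^{14}\ {\rm s^{-1}}$ at $\Omega_p/2\pi=2$ MHz corresponds to a beam area of $\gamma_e\Phi/\Omega_p^2=1.13\times10^8$ resonant cross sections. Their product is $N\approx8\times10^9$. With this number and $\zeta=1$,

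$$\delta E\sqrt T\approx8\times10^{-7}\ {\rm V/m}/\sqrt{\rm Hz},\qquad F(E)/T\approx1.6\times10^{12}\ {\rm V^{-2}m^2s^{-1}}.\tag{21}$$

The cavity design of [5] gives $7.52\times10^{10}\ {\rm V^{-2}m^2}$, summed over four one-second windows. One second of the present readout gives 21 times that total, so the FI rate is about 85 times higher. The incident flux is $NA\approx1\times10^{14}\ {\rm s^{-1}}$, about one fifth of that in [5].

The single-mode description requires small absorption per round trip. Here that absorption is $\gamma_eA/\Omega_p^2=0.012$ times the optical depth, so the same atoms must occupy a wider mode than in [5]. At optical depth 7, critical coupling requires a coupler transmission of about 8%.

### B. AC-Field Measurement

Let $E(t)=E_1\cos(\omega t+\varphi)$. For a Fourier component $e^{-i\omega t}$, put $z=-2i\omega$. Equations (7) then take their static form with $z$ added to each damping rate.

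Take $\omega=O(\gamma)$ in the dark-state limit. The quantities $y_j$, $\lambda$ and $s$ change by $O(\gamma)$. Since $\sqrt D$ is a bounded seminorm of the weights $y_j$, it also changes by $O(\gamma)$, which is negligible beside $\sqrt D\sim\sqrt\gamma$.

The remaining change is in the response coefficient $A/\Omega_p^2$ of (11). Expanding (A1) gives

$$\chi_Y(z)=\frac{A}{\Omega_p^2}+\frac{z}{\Omega_c^2(1+x)^2}+O(\gamma^2)=\frac{A}{\Omega_p^2}\Big(1+\frac zB\Big)+O(\gamma^2).$$

At ideal critical coupling, the coefficient of $P_{\rm in}$ in (12) becomes $-z(1+\kappa/B)$. Averaging over many periods yields

$$F(E_1)=\frac{(\alpha E_0)^2\,NT\,s^2}{2\left[D+B\omega^2(B^{-1}+\kappa^{-1})^2\right]}.\tag{22}$$

For $\kappa\gg\gamma$, the FI falls by half at $\omega=\sqrt{BD}$. For $x=1/2$ and pure decay at $\gamma/2\pi=4$ kHz, this corresponds to 6.7 kHz. At 50 or 60 Hz, the frequency-dependent term reduces the FI by less than one part in $10^4$.

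## V. Sensitivity Enhancement Over Other Readouts

**Two-level cavity readout.** The argument of Section III-C also covers the resonantly driven two-level ensemble of [13]. Let $\Gamma'\ge\Gamma$ include any added depumping, and let $\gamma'=\Gamma'+\gamma_\phi$. Then $D=\gamma'$, and the Bloch equations give $s^2=4(\Gamma'/\gamma')\,p(1-2p)$. Hence $F\le NT\,\Gamma'/(2\gamma'^2)\le NT/(2\gamma)$, which is below (16).

**Single-pass ladder EIT.** Consider the dark-state limit with uniform $\Omega_c$, so that the probe flux is $\Phi=\Phi_1x$ for a constant $\Phi_1$. Applying (11) to a slice of $dN$ atoms gives the changes in flux and optical phase:

$$d\Phi=-A\,dN,\qquad d\phi=-\frac{s}{4\Phi}(s\theta\,dN-df).$$

The time-averaged input phase has variance $1/(4\Phi_1x_{\rm in}T)$. We integrate using $s^2/4=A/B$ and $D=B-2\Gamma x$, which gives

$$\frac{F}{NT}=\frac{4I_0^2}{I_2\,(x_{\rm out}^{-1}-2\Gamma I_0)},\qquad I_j=\int_{x_{\rm out}}^{x_{\rm in}}\frac{(1+x)^j}{xB}\,dx.\tag{23}$$

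Using $I_0^2\le I_2I_{-2}$ and then letting $x_{\rm in}\to\infty$ gives an upper bound. With $y=1/(1+x_{\rm out})$ and $L=-\ln(1-y)$, the bounds on $F\gamma/(NT)$ for pure dephasing and pure decay are, respectively,

$$4x_{\rm out}\Big(L-y-\frac{y^2}2\Big),\qquad\frac{4(L-y-y^2/2-y^3/3)}{x_{\rm out}^{-1}-2(L-y)}.$$

Both peak near $x_{\rm out}=0.2$, with values 0.49 and 0.54.

The choice $x_{\rm in}=1$, $x_{\rm out}=0.2$ in (23) attains 0.40 and 0.42. These values exceed the 0.16 reported in [7] for transit-dominated relaxation. The propagation constant in the arXiv version of [7] appears to be half the value required by photon conservation, which would explain 3 dB of the difference. We therefore use the more demanding bounds above as the single-pass benchmark.

**Table I.** Normalized FI, $F\gamma/(NT)$. The entries for [5] use the inferred $N$ and do not distinguish decay from dephasing.

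| Readout | Pure dephasing | Pure decay |
|---|---|---|
| Free-space design of [5] | $1\times10^{-5}$ | $1\times10^{-5}$ |
| Cavity design of [5] | $8\times10^{-3}$ | $8\times10^{-3}$ |
| Ramsey SQL | 0.368 | 0.368 |
| Two-level cavity readout | $\le0.125$ | $\le0.5$ |
| Single-pass ladder EIT, dark-state limit | $<0.50$ | $<0.55$ |
| **Critically coupled ladder EIT, Eq. (16)** | **0.593** | **0.711** |
| Any quantum protocol | $\le1$ | $\le4$ |

## VI. Conclusion

We have derived the FI of resonant cavity EIT at arbitrary probe power, including atomic quantum noise. Critical coupling with $\Omega_c=\sqrt2\,\Omega_p$ exceeds the Ramsey SQL by 2.1 to 2.9 dB, using only continuous coherent light and an averaged homodyne current. The readout is optimal among linear probe architectures at the same drive. At small Rydberg fraction, it approaches the quantum bound per Rydberg atom.

These results concern an idealized model. It omits Doppler broadening, Rydberg interactions, reabsorption of scattered light, wall screening, laser and bias noise, and atom-number fluctuations [17]. Equation (21) is therefore a comparison within that model and does not forecast the performance of a warm cell. Dilute cold ensembles are the natural setting in which to test (16).

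## Appendix: Stability of the Operating Point

Consider perturbations proportional to $e^{zt/2}$. In each sector, write the atomic response as $\chi=R/Q$, where $Q$ is the monic characteristic polynomial of the atomic equations.

For the phase sector, (7) gives $Y_1=2Ng_0\chi_YP$, with

$$\chi_Y=\frac{nM-\Omega_p\Omega_cw+\Gamma p\,(z+G)}{(z+\gamma_e)M+\Omega_c^2(z+G)},\qquad M=(z+\gamma)(z+G)+\Omega_p^2.\tag{A1}$$

For the amplitude sector, put $\epsilon=\delta\Omega_p$. The response $\chi_X=\delta u/\epsilon$ follows from

$$\begin{aligned}(z+2\gamma_e)\delta q&=2(\Omega_p\delta u-\Omega_c\delta v+u\epsilon),\\(z+2\Gamma)\delta p&=2\Omega_c\delta v,\\(z+\gamma_e)\delta u&=-\Omega_p(\delta p+2\delta q)-\Omega_c\delta w+n\epsilon,\\(z+G)\delta v&=\Omega_p\delta w-\Omega_c(\delta p-\delta q)+w\epsilon,\\(z+\gamma)\delta w&=\Omega_c\delta u-\Omega_p\delta v-v\epsilon.\end{aligned}\tag{A2}$$

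In either sector, the modes of the coupled system are the roots of $(z+\kappa+\kappa_0)Q+4Ng_0^2R$.

**A sufficient condition.** Suppose that

$$W(\nu)={\rm Re}\,[R(i\nu)Q(-i\nu)]>0\quad\text{for all real }\nu.$$

Then $Q$ has no imaginary roots. It has no roots with positive real part either, because it comes from a Lindblad generator. Thus $\chi$ is analytic in the closed right half-plane, vanishes at infinity, and has positive real part on the boundary. By the minimum principle, ${\rm Re}\,\chi\ge0$ throughout that half-plane. Consequently $z+\kappa+\kappa_0+4Ng_0^2\chi$ has no zero there, and the system is stable for every cavity coupling.

**Small $\gamma$.** Let $\Omega^2=\Omega_p^2+\Omega_c^2$. At $\gamma=0$, both sectors give

$$Q=(z^2+\gamma_ez+\Omega^2)\,U,\qquad R=nz\,U,$$

with

$$U_Y=z+\gamma_e,\qquad U_X=z(z+\gamma_e)(z+2\gamma_e)+4\Omega^2z+4\Omega_c^2\gamma_e.$$

By the Routh criterion, all roots of $U_Y$ and $U_X$ lie in the open left half-plane. At $\gamma=0$, the polynomial $[W(\nu)-W(0)]/\nu^2$ equals $n\gamma_e|U(i\nu)|^2$. This is strictly positive and has the largest degree that the polynomial can have. By continuity of its coefficients, it stays positive for small $\gamma$.

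It remains to check the sign of $W(0)=Q(0)^2\chi(0)$. We have $\chi_Y(0)=A/\Omega_p^2>0$, and

$$\chi_X(0)=\frac{\partial u}{\partial\Omega_p}=\frac1{\Omega_c^2}\Big[\Gamma+\gamma_\phi\frac{1-x}{(1+x)^2}\Big]+O(\gamma^2).$$

Every operating point with $x<1$ is therefore stable for sufficiently small $\gamma>0$.

**The example of Section IV-A.** In units of $2\pi\times1$ MHz,

$$\begin{aligned}R_Y&=0.6731z^2+4.090z+0.03626,\\Q_Y&=z^3+12.14z^2+39.87z+18.35,\\R_X&=0.6731z^4+12.25z^3+57.73z^2+33.54z+0.2934,\\Q_X&=z^5+24.28z^4+199.3z^3+625.0z^2+557.9z+148.6.\end{aligned}$$

These give

$$\begin{aligned}W_Y&\approx0.67+150\,\nu^2+4.1\,\nu^4,\\W_X&\approx44+9.9\times10^3\nu^2+2.3\times10^4\nu^4+650\,\nu^6+4.1\,\nu^8.\end{aligned}$$

All coefficients are positive, by margins far larger than the rounding error, so this operating point is stable.
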